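# A short proof of the Rao–Zhang theorem on space-filling curves, with a correction to its statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rao and Zhang showed that the invariant sets of a linear graph-directed system have parametrizations that are almost one-to-one, measure-preserving, and Hölder continuous with the best exponent. We give a one-page proof that uses no coding space, no Markov measures, and no theorem about the open set condition. The original proof relies on a mass identity that can fail when the graph is not strongly connected, and we show by example that the theorem can then fail too. Our proof covers every system that satisfies the identity. We also determine which conclusions hold without it.

## 1. Introduction

### Definitions

A *graph-directed iterated function system* (GIFS) consists of a finite directed graph and, for each edge $e$, a similarity $g_e$ of $\mathbb R^d$ with ratio $r_e\in(0,1)$. Loops and multiple edges are allowed. Let $\Gamma_j\neq\emptyset$ be the set of edges leaving the vertex $j$, and let $t(e)$ be the terminal vertex of $e$. The *invariant sets* are the nonempty compact sets satisfying
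$$E_j=\bigcup_{e\in\Gamma_j}g_e(E_{t(e)}).$$

For a path $w=e_1\cdots e_n$ with terminal vertex $t(w)$, put
$$g_w=g_{e_1}\circ\cdots\circ g_{e_n},\qquad r_w=r_{e_1}\cdots r_{e_n},\qquad E_w=g_w(E_{t(w)}).$$
We call $E_w$ a *cell of level $n$*. The empty path at $j$ has ratio $1$ and cell $E_j$. Each cell $E_w$ is the union of its *children* $E_{we}$, $e\in\Gamma_{t(w)}$.

Suppose each $\Gamma_j$ is linearly ordered, and order the paths of a given length from a given vertex lexicographically. The GIFS is *linear* if consecutive paths always have intersecting cells.

The *open set condition* (OSC) holds if there are nonempty open sets $U_j$ such that, for each $j$, the sets $g_e(U_{t(e)})$, $e\in\Gamma_j$, are disjoint subsets of $U_j$.

The *similarity dimension* is the number $\delta>0$ for which the matrix
$$M=\Big(\sum_{e:\,j\to k}r_e^\delta\Big)_{j,k}$$
has spectral radius $1$. Write $\mu=\mathcal H^\delta$ for Hausdorff (outer) measure and $|F|$ for the Lebesgue measure of $F\subset\mathbb R$. Put
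$$h_j=\mu(E_j),\qquad h=(h_j)_j,\qquad D=\max_j\operatorname{diam}E_j,\qquad r_*=\min_e r_e .$$
By scaling,
$$\mu(E_w)=r_w^\delta\,h_{t(w)},\qquad \operatorname{diam}E_w\le Dr_w. \tag{1}$$

Suppose $0<h_j<\infty$. An *optimal parametrization* of $E_j$ is a surjection $\psi:[0,1]\to E_j$ such that:

- **(i)** $\psi$ restricts to a bijection between subsets of full measure of $[0,1]$ and $E_j$;
- **(ii-a)** $\mu(\psi(F))=h_j|F|$ for every Borel set $F\subset[0,1]$;
- **(ii-b)** $|\psi^{-1}(B)|=\mu(B)/h_j$ for every Borel set $B\subset E_j$;
- **(iii)** $\psi$ is $1/\delta$-Hölder continuous.

### Previous results

Continuous and Hölder parametrizations of self-similar curves go back to Hutchinson [6] and Hata [5]; see also Iseli and Wildrick [7]. Remes [12] obtained (iii) for every connected self-similar set with the OSC, and Badger and Vellis [3] extended his result to metric spaces. Akiyama and Loridant [1] used ordered graph-directed systems to parametrize boundaries of tiles.

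The result that gives all of (i)–(iii) is the main theorem of Rao and Zhang [11, Theorem 1.1]. It is quoted in the same form in [4].

> **(RZ)** If a linear GIFS satisfies the OSC and $0<h_j<\infty$ for all $j$, then every $E_j$ has an optimal parametrization.

Their proof builds an auxiliary "measure-recording" GIFS on the line and compares the two systems through Markov measures on the space of infinite paths. It is the simplest proof of the full conclusion that I know in the literature. Zhang's self-affine version [13] follows the same route. Badger and Palmer [2, §2] recently gave a self-contained treatment of (iii), with small constants, for a particular family of sets.

The proof in [11] starts from the identity $Mh=h$, quoted there as Theorem 8.1(ii) and attributed to Mauldin and Williams [9]. By (1), this identity says that
$$\mu(E_w)=\sum_{e\in\Gamma_{t(w)}}\mu(E_{we})\quad\text{for every path }w. \tag{A}$$
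It holds for strongly connected graphs. For other graphs it does not follow from the hypotheses of (RZ).

### What is new

The main contribution is the short proof, in Section 2, of the following theorem.

**Theorem 1.** *Consider a linear GIFS with $0<h_j<\infty$ for all $j$. Suppose that the graph is strongly connected or, more generally, that (A) holds. Then every $E_j$ has an optimal parametrization.*

This covers every system for which the proof in [11] is valid, and it does not assume the OSC. Some restriction is unavoidable, because **(RZ), read literally for arbitrary graphs, is false**. The next theorem, proved in Section 3, describes that generality. It is not used in the proof of Theorem 1.

**Theorem 2.** *Consider linear GIFSs on arbitrary graphs that satisfy the OSC and $0<h_j<\infty$ for all $j$.*

*(a) There is such a system with two vertices for which no surjection $[0,1]\to E_1$ with property (iii) has either property (i) or property (ii-a).*

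*(b) If $\delta=d$ (the space-filling case), or if $U_j\cap E_j\ne\emptyset$ for all $j$ (the strong OSC), then (A) holds. Hence every $E_j$ has an optimal parametrization.*

*(c) In all cases, every $E_j$ is the image of a map with properties (ii-b) and (iii).*

## 2. Proof of Theorem 1

**Step 0. Strong connectivity implies (A).** Subadditivity of $\mu$ gives $Mh-h\ge0$ entrywise. The nonnegative matrix $M$ is irreducible with spectral radius $1$. By the Perron–Frobenius theorem, there is a strictly positive row vector $p$ with $pM=p$. Then $p(Mh-h)=0$, so $Mh=h$.

Now assume (A) and fix a vertex $j$. All paths below start at $j$. Put $E=E_j$ and $I=[0,h_j]$. We construct a map $\psi:I\to E$ and rescale at the end.

**Step 1. The map.** Put $I_\emptyset=I$. Cut each $I_w$, from left to right in the order of the edges, into closed intervals $I_{we}$ of length $\mu(E_{we})$. This is possible by (A). The intervals of each level tile $I$ in lexicographic order. With $a=\min_k h_k>0$, we have
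$$|I_w|\ge a\,r_w^\delta. \tag{2}$$

For $x\in I$, let
$$K_n(x)=\bigcap\{E_w:\ w\text{ has length }n,\ x\in I_w\}.$$
This is either one cell or the intersection of two consecutive cells, so it is nonempty by linearity. If $x\in I_w$, then $x\in I_{we}$ for some $e$, and $E_{we}\subset E_w$. Hence the compact sets $K_n(x)$ decrease. Their diameters tend to $0$, so they have exactly one common point, which we call $\psi(x)$. By definition,
$$\psi(I_w)\subset E_w\quad\text{for every }w. \tag{3}$$

**Step 2. The map is Hölder continuous and onto.** Given $x<y$ in $I$, define $\rho>0$ by $y-x=a(r_*\rho)^\delta$. Subdivide $I$ as in Step 1, but stop at $I_w$ as soon as $r_w\le\rho$. This gives a finite tiling of $I$. Either the only tile is $I$, or every tile has $r_w>r_*\rho$ and so, by (2), is longer than $y-x$. Thus $x$ and $y$ lie in tiles $I_u$ and $I_v$, possibly equal, that share a point $z$. By (3) and (1),
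$$|\psi(x)-\psi(y)|\le|\psi(x)-\psi(z)|+|\psi(z)-\psi(y)|\le 2D\rho=\frac{2D}{r_*a^{1/\delta}}\,|x-y|^{1/\delta}.$$
In particular, $\psi(I)$ is compact. It meets every cell by (3), so it is dense in $E$. Hence $\psi(I)=E$.

**Step 3. The map preserves measure.** A relatively open set $V\subset I$ is the union of the intervals $I_w$ that it contains. Keep only those $w$ for which no proper prefix has its interval inside $V$. The remaining intervals still cover $V$ and have disjoint interiors. Summing over them and using (3),
$$\mu(\psi(V))\le\sum\mu(E_w)=\sum|I_w|=|V|.$$
By outer regularity of Lebesgue measure, $\mu(\psi(F))\le|F|$ for every Borel set $F\subset I$. Since $\psi$ is onto,
$$h_j=\mu(E)\le\mu(\psi(F))+\mu(\psi(I\setminus F))\le|F|+|I\setminus F|=h_j .$$
Equality must hold throughout, so
$$\mu(\psi(F))=|F|. \tag{4}$$
Taking $F=\psi^{-1}(B)$ gives $|\psi^{-1}(B)|=\mu(B)$ for every Borel set $B\subset E$.

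**Step 4. The map is almost one-to-one.** Every point with more than one preimage lies in
$$Q=\bigcup_{q\in\mathbb Q\cap I}\Big(\psi([0,q])\cap\psi([q,h_j])\Big).$$
For each $q$, the two compact sets in parentheses have union $E$. By (4), their intersection has measure $q+(h_j-q)-h_j=0$. Hence $|\psi^{-1}(Q)|=\mu(Q)=0$, and $\psi$ is a bijection from $I\setminus\psi^{-1}(Q)$ onto $E\setminus Q$.

Therefore $x\mapsto\psi(h_jx)$ is an optimal parametrization of $E_j$. ∎

### Comparison with the original proof

The curve is the same as in [11], and the choice $|I_w|=\mu(E_w)$ is Rao and Zhang's measure-recording idea. The stopping rule in Step 2 is the classical one of Moran [10] and Hutchinson [6]. Forcing equality in a subadditive estimate by comparing total masses is also a classical device for self-similar sets [6]. The savings are as follows.

- **Construction.** In [11], the map is a composition of one coding map with the multivalued inverse of another, and a lemma shows that it is well defined. Step 1 defines it directly, with (3) built in.
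- **Hölder continuity.** The case analysis in [11] is replaced by one estimate, with the same constant.
- **Measure preservation and injectivity.** The proof in [11] constructs Markov measures. It then imports two results without proof: distinct cells of the same level overlap in null sets, and Hausdorff measure is the projection of the Markov measure [11, Theorems 8.1(iii) and 8.2]. Steps 3 and 4 need none of this. They rest on the observation that a surjection which does not increase measure, between spaces of equal finite mass, must preserve measure.

Apart from elementary measure theory, the only outside result used is the Perron–Frobenius theorem. It serves only to prove (A), which [11] quotes.

**Remark.** Condition (A) is necessary for any construction that runs through the cells one after another. Suppose an optimal parametrization of $E_j$ maps intervals $J_e$, $e\in\Gamma_j$, that tile $[0,1]$ onto the cells $E_e$. Then (ii-a) gives $(Mh)_j=\sum_e h_j|J_e|=h_j$.

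## 3. Arbitrary graphs: proof of Theorem 2

### (a) A counterexample to the literal statement

Work in $\mathbb C$. Vertex $2$ has two loops, with maps $z/2$ and $(z+1)/2$ in this order, so $E_2=[0,1]$. Vertex $1$ has four edges, all ending at vertex $2$. Their maps, in order, are
$$g_1(z)=\frac{z-1}{2},\qquad g_2(z)=\frac{iz}{2},\qquad g_3(z)=\frac{i(1-z)}{2},\qquad g_4(z)=\frac z2 .$$
They send the oriented segment $[0,1]$ onto the four steps of the walk
$$-\tfrac12\ \to\ 0\ \to\ \tfrac i2\ \to\ 0\ \to\ \tfrac12 .$$
Thus $E_1$ is a tripod with three legs of length $\frac12$. We check the hypotheses of (RZ).

*Linearity.* At each level, the cells from vertex $2$ are consecutive dyadic intervals. The cells from vertex $1$ are consecutive segments along the walk.

*Dimension and measure.* With exponent $s$, the matrix is
$$\begin{pmatrix}0&4\cdot2^{-s}\\0&2\cdot2^{-s}\end{pmatrix}.$$
Hence $\delta=1$, $h_1=\frac32$ and $h_2=1$.

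*Open set condition.* Let $U_2$ be the open triangle with vertices $0$, $1$ and $(1+i)/2$. Its images under the two loops are disjoint subsets of $U_2$. Its images under $g_4,g_3,g_2,g_1$ lie in the sectors $k\pi/4<\arg z<(k+1)\pi/4$ for $k=0,1,2,3$ respectively, so they are disjoint. Let $U_1$ be their union.

All the hypotheses of (RZ) therefore hold. However, $(Mh)_1=2\ne h_1$.

Let $\psi:[0,1]\to E_1$ be a surjection with property (iii), that is, a Lipschitz surjection. Choose times $x_1<x_2<x_3$ at which it visits the three tips, in some order. Let $L$ be the leg whose tip is $\psi(x_2)$. Each of the sets $\psi([0,x_2])$ and $\psi([x_2,1])$ is connected and contains the tip of $L$ and another tip. So both contain $L$, and
$$\mu(\psi([0,x_2]))+\mu(\psi([x_2,1]))\ge h_1+\tfrac12 .$$
Property (ii-a) would make the left side equal to $h_1$, so it fails.

Moreover, every point of $L$ other than its tip has at least two preimages. If $\psi$ were injective on a set $I'$ of full measure, all these points would lie in $\psi([0,1]\setminus I')$. That set is $\mathcal H^1$-null because $\psi$ is Lipschitz. Hence (i) fails too. ∎

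### A reduction for (b) and (c)

We may assume that the $U_j$ are bounded. To arrange this, intersect them with a large open ball centered at $0$ that contains every $E_j$, meets every $U_j$, and is mapped into itself by every $g_e$. Put $C=\max_j\operatorname{diam}(E_j\cup U_j)$. Writing $B(y,\rho)$ for the closed ball, we have
$$g_w(U_{t(w)})\subset B(y,Cr_w)\quad\text{whenever }y\in E_w. \tag{5}$$

### (b) Two further cases in which (A) holds

We use the standard density theorem [8, Theorem 6.2]: if $Z\subset\mathbb R^d$ is Borel and $\mu(Z)<\infty$, then
$$\lim_{\rho\to0}\rho^{-\delta}\mu(Z\cap B(y,\rho))=0\quad\text{for $\mu$-almost every }y\notin Z .$$

Put $Z_j=U_j$ if $\delta=d$, and $Z_j=U_j\cap E_j$ otherwise. Then $0<\mu(Z_j)<\infty$. In the first case this holds because $\mu$ is a multiple of Lebesgue measure. In the second, it holds because $Z_j\subset E_j$ and, by the strong OSC, $Z_j$ contains a sufficiently small cell. In both cases, the sets $g_e(Z_{t(e)})$, $e\in\Gamma_j$, are disjoint subsets of $Z_j$.

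Each $y\in E_j$ lies in cells $E_w$ with $w$ starting at $j$ and $r_w$ arbitrarily small. For such $w$, (5) gives
$$\mu(Z_j\cap B(y,Cr_w))\ge\mu(g_w(Z_{t(w)}))\ge r_w^\delta\min_k\mu(Z_k).$$
By the density theorem, $\mu(E_j\setminus Z_j)=0$ for every $j$. So, up to null sets, the cells $E_e$, $e\in\Gamma_j$, lie in the disjoint sets $g_e(Z_{t(e)})$. Their measures therefore add up to $h_j$. This is $Mh=h$, and Theorem 1 applies. ∎

### (c) The conclusions that always hold

The idea is to share the mass of each point among the cells that contain it. Fix $j$ and consider paths starting at $j$.

First, there is a constant $P$ such that, for every $y$ and $n$, at most $P$ paths $v$ of length $n$ have $y\in E_v$. This is the usual volume count [6]. Choose $\rho>0$ smaller than the ratios of all these paths. Extend each path, keeping $y$ in its cell, until its ratio first becomes at most $\rho$. No extended path is a prefix of another, so the corresponding sets $g_v(U_{t(v)})$ are disjoint. By (5) they lie in $B(y,C\rho)$, and each has volume at least $(r_*\rho)^d\min_k\operatorname{vol}(U_k)$. This bounds their number independently of $y$ and $n$.

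Given $w$ and $y$, count the paths $v$ of length $n$ that begin with $w$ and have $y\in E_v$. This count is nondecreasing in $n$; let $\kappa_w(y)$ be its limit. The function $\kappa_w$ is Borel, vanishes outside $E_w$, and takes values in $[1,P]$ on $E_w$. Also $\kappa_w=\sum_e\kappa_{we}$. Hence the numbers
$$m_w=\int_{E_j}\frac{\kappa_w}{\kappa_\emptyset}\,d\mu$$
satisfy
$$m_\emptyset=h_j,\qquad m_w=\sum_e m_{we},\qquad m_w\ge\mu(E_w)/P .$$

Steps 1 and 2 used only two facts about the lengths $|I_w|$: they add up over children, and (2) holds for some $a>0$. We may therefore repeat those steps with $|I_w|=m_w$. This gives a $1/\delta$-Hölder surjection $\psi:[0,h_j]\to E_j$ satisfying (3).

Let $K\subset E_j$ be compact, and let $W_n$ be the set of paths of length $n$ whose cells meet $K$. The unions $\bigcup_{w\in W_n}E_w$ decrease to $K$, and $\sum_{w\in W_n}\kappa_w\le\kappa_\emptyset$. By (3),
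$$|\psi^{-1}(K)|\le\sum_{w\in W_n}m_w\le\mu\Big(\bigcup_{w\in W_n}E_w\Big)\longrightarrow\mu(K).$$
By inner regularity of the finite Borel measure $B\mapsto|\psi^{-1}(B)|$, we get $|\psi^{-1}(B)|\le\mu(B)$ for every Borel set $B\subset E_j$. Both measures have total mass $h_j$, so they are equal. Rescaling the domain to $[0,1]$ gives (ii-b) and (iii). ∎

## References

1. S. Akiyama and B. Loridant, *Boundary parametrization of self-affine tiles*, J. Math. Soc. Japan 63 (2011).
2. M. Badger and K. Palmer, *Space-filling surfaces: sharp Hölder continuous parameterizations from squares to cubes*, arXiv:2608.21246 (2026).
3. M. Badger and V. Vellis, *Hölder parameterization of iterated function systems and a self-affine phenomenon*, arXiv:1910.08850.
4. X.-R. Dai, H. Rao and S.-Q. Zhang, *Space-filling curves of self-similar sets (II): edge-to-trail substitution rule*, Nonlinearity 32 (2019); arXiv:1511.05411.
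5. M. Hata, *On the structure of self-similar sets*, Japan J. Appl. Math. 2 (1985).
6. J. E. Hutchinson, *Fractals and self-similarity*, Indiana Univ. Math. J. 30 (1981).
7. A. Iseli and K. Wildrick, *Iterated function system quasiarcs*, arXiv:1512.04688.
8. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
9. R. D. Mauldin and S. C. Williams, *Hausdorff dimension in graph directed constructions*, Trans. Amer. Math. Soc. 309 (1988).
10. P. A. P. Moran, *Additive functions of intervals and Hausdorff measure*, Proc. Cambridge Philos. Soc. 42 (1946).
11. H. Rao and S.-Q. Zhang, *Space-filling curves of self-similar sets (I): iterated function systems with order structures*, Nonlinearity 29 (2016); arXiv:1509.06276. Statements and numbering refer to the arXiv version.
12. M. Remes, *Hölder parametrizations of self-similar sets*, Ann. Acad. Sci. Fenn. Math. Diss. 112 (1998).
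13. S.-Q. Zhang, *Optimal parametrizations of a class of self-affine sets*, arXiv:1805.05753.
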